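\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=\arabic*), ref=\arabic*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[corollary]{Definition}
\newtheorem{example}[corollary]{Example}
\theoremstyle{remark}
\newtheorem{remark}[corollary]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\vs}{\varsigma}
\renewcommand{\Re}{\operatorname{Re}}

\title{Existence and quantization of exponential spreading rates for reaction--diffusion systems with fractional diffusion}
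\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bounded solutions, with smooth compactly supported initial conditions, to systems $\partial_tu_i+D_i(-\Delta)^{s_i}u_i=F_i(u)$ on $\R^d$, where $F$ is an arbitrary smooth map with $F(0)=0$. No sign condition, comparison principle, KPP inequality or spectral condition is imposed. We prove that every such solution has an exponential spreading rate. This rate is either $0$ or $\Re\mu/\beta$, where $\mu$ is an eigenvalue of $F'(0)$ and $\beta$ belongs to an explicit discrete set which depends only on $d$ and the $s_i$. One equation may have infinitely many rates: for the fractional Allen--Cahn equation with $d\geq2$, all the values $1/(d+2s+k)$, $k=0,1,2,\dots$, occur. The proof is based on a complete far-field expansion of the solution, which we show to be valid up to the exponential scale of the front.

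\textbf{Keywords:} fractional diffusion; reaction--diffusion system; front propagation; acceleration; sign-changing solution; far-field expansion

\textbf{2020 Mathematics Subject Classification:} 35B40, 35C20, 35K57, 35R11
\end{abstract}

\section{Introduction}

Let $d,N\geq1$. We are concerned with solutions $u:[0,\infty)\times\R^d\to\R^N$ to the system
\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu+Lu=F(u),\qquad L:=\operatorname{diag}\bigl(D_i(-\Delta)^{s_i}\bigr)_{i=1}^N,\\[1mm]
u(0,x)=u_0(x).
\end{cases}
\end{equation}
Only three assumptions will be used:
\begin{gather}
D_i>0,\qquad s_i\in(0,1],\qquad s:=\min_i s_i<1;\tag{A1}\label{A1}\\
F\in C^\infty(\R^N,\R^N),\qquad F(0)=0;\tag{A2}\label{A2}\\
u_0\in C_c^\infty(\R^d,\R^N),\quad u\text{ is global, and } M:=\sup_{t,x}|u(t,x)|<\infty.\tag{A3}\label{A3}
\end{gather}
In particular, some of the components may diffuse classically. We set
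\[
\La:=F'(0),\qquad \alpha:=d+2s.
\]

The question is how fast a localized perturbation of the rest state $0$ spreads. For non-negative solutions to the scalar Fisher--KPP equation, the invaded region has radius $e^{\La t/\alpha+o(t)}$, see \cite{CR}. For a general system, one may ask whether an exponential rate exists at all, and how it can depend on $F$ and $u_0$. We answer both questions.

\begin{example}[Allen--Cahn and Ginzburg--Landau equations]\label{ex:AC}
Consider
\[
\partial_tu+(-\Delta)^su=(1+i\omega)u-(1+ic)|u|^2u,\qquad u\in\mathbb C\simeq\R^2,
\]
with $\omega,c\in\R$. Equations of this type describe oscillatory instabilities in superdiffusive media, see \cite{NNG}. For $\omega=c=0$ and real $u$, this is the fractional Allen--Cahn equation. All solutions are bounded, since $|u|$ is a sub-solution to the Allen--Cahn equation.
\end{example}

\begin{example}[Interacting species]\label{ex:species}
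Let $F_i(u)=(\La u)_i-u_i\sum_jc_{ij}u_j$, where $c_{ij}>0$ and the off-diagonal entries of $\La$ are non-negative. Non-negative solutions are bounded, but in general there is no comparison principle.
\end{example}

Nothing is assumed about the state behind the front, so the solution may oscillate there or return to $0$. We therefore measure the region which has been reached by the time $t$.

\begin{definition}\label{def:main}
\begin{enumerate}
\item The \emph{invasion radius} at the level $\delta>0$ is
\[
R_\delta(t):=\sup\Bigl(\{1\}\cup\bigl\{|x|\bigm| |u(\tau,x)|\geq\delta\text{ for some }\tau\in[0,t]\bigr\}\Bigr).
\]
\item Let $\E$ be the smallest subset of $(0,\infty)$ which contains $d+2s_i$ for each $i$ with $s_i<1$, and is such that
\[
\beta,\beta'\in\E\quad\Longrightarrow\quad \beta+1,\ \ \beta+2s_i\ (1\leq i\leq N),\ \ \beta+\beta'\ \in\E.
\]
\item We set
\[
\Sigma:=\Bigl\{\frac{\Re\mu}{\beta}\Bigm| \mu\text{ is an eigenvalue of }\La,\ \Re\mu>0,\ \beta\in\E\Bigr\}.
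\]
\end{enumerate}
\end{definition}

Each bounded interval contains finitely many points of $\E$, and $\min\E=\alpha$. Hence $\Sigma$ is either empty or a sequence which decreases to $0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let \eqref{A1}--\eqref{A3} hold. Then there exist $\si_*\in\Sigma\cup\{0\}$ and $\delta_0>0$, such that
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\frac{\log R_\delta(t)}{t}=\si_*,\qquad \delta\in(0,\delta_0).
\end{equation}
\end{theorem}

Thus the nonlinearity and the initial condition can only select an element of a discrete set, which is known once $\La$, $d$ and the $s_i$ are. The set $\Sigma$ does not depend on the $D_i$, so Turing instabilities of $0$ do not contribute to it, however fast they grow. The largest rate is characterized by one integral.

\begin{corollary}\label{cor:top}
Let \eqref{A1}--\eqref{A3} hold, and let the largest real part $\la$ of an eigenvalue of $\La$ be positive. Let $\Pi_\la$ be the spectral projection for the eigenvalues with real part $\la$, and let $D_*:=\operatorname{diag}(D_i\mathbf 1_{s_i=s})$. Then $\si_*\leq\la/\alpha$, the integral
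\[
A:=\int_0^\infty e^{-t\La}\,\Pi_\la D_*\int_{\R^d}u(t,x)\,dx\,dt
\]
converges absolutely, and $\si_*=\la/\alpha$ if and only if $A\neq0$.
\end{corollary}

For instance, let $\La$ in Example~\ref{ex:species} be irreducible with $\la>0$, and let $u\geq0$, $D_*u\not\equiv0$. Then $A\neq0$ by the Perron--Frobenius theorem.

The smaller elements of $\Sigma$ cannot be discarded. Set $h_0:=1$ and $h_k(x):=\operatorname{Im}(x_1+ix_2)^k$ for $k\geq1$, $d\geq2$. For $d=1$, we allow only $k\leq1$ and set $h_1(x):=x$. The zero set of $h_k$ consists of $k$ hyperplanes.

\begin{theorem}\label{thm:examples}
Let \eqref{A1}--\eqref{A3} hold.
\begin{enumerate}
\item Let $N=1$, $F$ be odd, and $\la:=F'(0)>0$. Suppose that $u_0\not\equiv0$ is odd under the reflection in each of the $k$ hyperplanes of $\{h_k=0\}$, and that $h_ku_0\geq0$. Then
\[
\si_*=\frac{\la}{d+2s+k}.
\]
\item Let $p\geq2$ be an integer, and let $u=(y,z)$ solve
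\[
\partial_ty+(-\Delta)^sy=-y,\qquad \partial_tz-\Delta z=z-z^3+y^p,
\]
with $\int y(0,x)\,dx\neq0$. Then $\si_*=\dfrac1{p(d+2s)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
By the first part, the Allen--Cahn equation with $d\geq2$ has infinitely many spreading rates. In the second part, the linearized system spreads with a finite speed, whereas the nonlinear one accelerates. This is the reason to include the sums $\beta+\beta'$ in $\E$.
\end{remark}

\begin{remark}
Some localization of $u_0$ is necessary for the quantization: slowly decaying initial conditions produce a continuum of rates, see \cite{CR,FY}. We do not determine which elements of $\Sigma$ occur for a given $F$, and we do not exclude $\si_*=0$ for special initial conditions when $\La$ is unstable.
\end{remark}

Our method is as follows. For a large $\si$, the solution has, in the region $|x|\geq e^{\si t}$, an expansion $u\sim\sum_{\beta\in\E}u_\beta$. Here $u_\beta(t,x)$ is homogeneous in $x$ of degree $-\beta$, up to logarithms, and grows in time at a rate at most $\beta\si$. We then decrease $\si$ as far as possible.

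Each $u_\beta$ solves a linear ordinary differential equation with the matrix $\La$, forced by products of earlier terms and by the dispersal. The dispersal carries all the information about the unknown dynamics behind the front, but its growth rate is at most $(\beta-2s)\si$. Because of this gain, the expansion can be continued to a smaller $\si$ unless some $u_\beta$ contains a free mode $e^{t\La}a(x)$ which grows exactly at the rate $\beta\si$. This gives $\si_*=\Re\mu/\beta$, see Section~\ref{sec:zero}. In Section~\ref{sec:escape}, we show that this mode does drive the solution away from $0$.

We finish with an overview of earlier work. For classical diffusion, the prediction of the invasion speed from the linearization is known as the marginal stability conjecture, see \cite{vS}. It fails for pushed fronts, and it was proved in \cite{AS} for open classes of initial conditions under spectral assumptions. Without a comparison principle, even the existence of a speed is difficult, see e.g.\ \cite{DGGS}. Speeds caused by resonant nonlinear couplings were found in \cite{FHS}; the second part of Theorem~\ref{thm:examples} is an effect of a similar nature.

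For fractional diffusion, exponential spreading was predicted in \cite{dCCL} and proved by Cabr\'e and Roquejoffre \cite{CR} for scalar KPP equations. Refinements were obtained in \cite{MM,RT}. The closest result to ours is due to Coulon and Yangari \cite{CY}, who found the rate $\la/\alpha$ for cooperative systems of KPP type with different orders $s_i$. All these works deal with non-negative solutions and use comparison. To our knowledge, the existence of a rate was open for general systems, and already for sign-changing solutions to the scalar Allen--Cahn equation.

Far-field expansions for other nonlinear equations with fractional diffusion were derived in \cite{BK}. The idea of cancelling their first terms by finite symmetry groups was used for the Navier--Stokes equations in \cite{Bra}. We also use two classical tools: Moser's estimate for compositions and the cone argument from the theory of invariant manifolds.

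\section{Assumptions and properties}\label{sec:prop}

From now on \eqref{A1}--\eqref{A3} hold. On $\R^N$ we use the maximum norm, and $|\nabla^kg|$ is the largest modulus of a $k$-th order spatial derivative of a component of $g$. We set $G(v):=F(v)-\La v$ and fix $K\geq\|\La\|+1$, such that $|F(v)|\leq K|v|$ for $|v|\leq M$. Constants may depend on the solution $u$, but never on $t$, $x$ or $r$. For $\vs\in(0,1)$, we denote by $J_\vs(z)=c_{d,\vs}|z|^{-d-2\vs}$ the kernel of $(-\Delta)^\vs$.

Solutions are understood in the sense of Duhamel's formula. The semigroups generated by $-L_i=-D_i(-\Delta)^{s_i}$ are positive contractions and commute with derivatives. Differentiating Duhamel's formula and using Gronwall's lemma inductively, one sees that $u$ is smooth and
\begin{equation}\label{eq:crude}
\|\nabla^ku(t)\|_\infty\leq C_ke^{C_kt},\qquad k\in\N.
\end{equation}
We will need the interpolation inequality, see \cite{Nir}: on a ball of radius $\ell$, for $0<j<k$ and in the supremum norm,
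\begin{equation}\label{eq:LK}
\ell^j\|\nabla^jg\|\leq C\|g\|^{1-j/k}\bigl(\|g\|+\ell^k\|\nabla^kg\|\bigr)^{j/k}.
\end{equation}

\begin{lemma}\label{lem:small}
For all $x\in\R^d$, $\ell\geq1$ and $0\leq t_0\leq t$,
\[
|u(t,x)|\leq e^{K(t-t_0)}\Bigl(\sup_{B_\ell(x)}|u(t_0,\cdot)|+C(t-t_0)\ell^{-2s}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the supremum above. Take a smooth $\zeta:\R^d\to[0,1]$ with $\zeta(0)=0$ and $\zeta=1$ outside the unit ball. For a large $C$, the function
\[
\bar u(t,y):=e^{K(t-t_0)}\Bigl(\eta+M\zeta\Bigl(\frac{y-x}\ell\Bigr)+C(t-t_0)\ell^{-2s}\Bigr)
\]
satisfies $\partial_t\bar u+L_i\bar u\geq K\bar u$ for each $i$, and $\bar u(t_0)\geq|u(t_0)|$. By Duhamel's formula, $q(t):=\sup_y(|u|-\bar u)^+$ satisfies $q(t)\leq K\int_{t_0}^tq$. Hence $q=0$.
\end{proof}

The next lemma shows that, where the solution has always been small, it varies only on scales comparable with $|x|$. This is why short-wave instabilities play no role.

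\begin{lemma}\label{lem:flat}
For each $b>0$, $j\in\N$ and $\eps\in(0,1)$, there exist $\delta,C,r_0>0$ with the following property. If $r\geq r_0$, $T\leq b\log r$ and $R_\delta(T)<r$, then
\[
|\nabla^ju(t,x)|\leq Cr^{-j(1-\eps)},\qquad t\leq T,\ |x|\geq3r.
\]
\end{lemma}

\begin{proof}
Fix $k>j$ with $4dKb\leq k\eps/2$, and set $\ell:=r^{1-\eps/2}$. Take an even smooth $\varphi:\R^d\to[0,1]$, supported in the unit ball and equal to $1$ near $0$. For $s_i<1$, we set $b_i(z):=D_iJ_{s_i}(z)(1-\varphi(z/\ell))$, and, for $s_i=1$, we set $b_i:=0$. Then
\[
-L_ig=A_ig+b_i*g,\qquad \ell^k\|\nabla^kb_i\|_{L^1}\leq C.
\]
Here $A_i$ is either $D_i\Delta$, or the generator of the symmetric jump process with the kernel $D_iJ_{s_i}\varphi(\cdot/\ell)$, killed at a constant rate. In both cases, $A_i$ generates convolutions with sub-probability measures $Q^i_t$, and
\[
\int e^{\xi\cdot z}Q^i_t(dz)\leq e^{Ct\ell^{-2s}},\qquad |\xi|\leq\sqrt d/\ell.
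\]
Since $e^{|z|/\ell}\leq\sum_{n,\pm}e^{\pm\sqrt d z_n/\ell}$, we get $\int e^{|z|/\ell}Q^i_t(dz)\leq4d$ for $t\leq T$ and large $r$.

Fix $|x|\geq2r$, and set
\[
\omega(y):=e^{-|y-x|/\ell},\qquad Z(t):=\sup_y\,\omega(y)\ell^k|\nabla^ku(t,y)|.
\]
Duhamel's formula for the semigroups $Q^i$ yields
\begin{equation}\label{eq:Z}
Z(t)\leq4dZ(0)+4d\int_0^t\Bigl(\sup_y\,\omega(y)\ell^k\bigl|\nabla^k[F(u)](\tau,y)\bigr|+C\Bigr)d\tau.
\end{equation}
If $|y-x|>r/2$, then $\omega(y)\leq\exp(-r^{\eps/2}/2)$, whereas, by \eqref{eq:crude}, the other factors are bounded by a power of $r$. Such $y$ therefore contribute at most $1$ to the supremum in \eqref{eq:Z}. Similarly, $Z(0)\leq1$ for large $r$.

Let $|y-x|\leq r/2$. Then $|u|\leq\delta\leq1$ on $[0,T]\times B_\ell(y)$. A $k$-th derivative of $G(u)$ is the sum of $G'(u)$, applied to a $k$-th derivative of $u$, and of products of $p\geq2$ derivatives of $u$ of total order $k$, with bounded coefficients. Since $|G'(u)|\leq C\delta$, the inequality \eqref{eq:LK} gives
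\[
\ell^k\bigl|\nabla^k[G(u)](\tau,y)\bigr|\leq C_k\delta\Bigl(\delta+\ell^k\sup_{B_\ell(y)}|\nabla^ku(\tau,\cdot)|\Bigr).
\]
On $B_\ell(y)$, we have $\omega\geq\omega(y)/e$. Choose $\delta$ with $eC_k\delta\leq1$. Then the integrand in \eqref{eq:Z} is at most $KZ(\tau)+C$, and hence
\[
Z(t)\leq Ce^{4dKt}\leq Cr^{k\eps/2},\qquad t\leq T.
\]
Thus $|\nabla^ku(t,x)|\leq Cr^{-k(1-\eps)}$ for $|x|\geq2r$. It remains to apply \eqref{eq:LK} on balls of radius $r^{1-\eps}$.
\end{proof}

\section{Technical tools}\label{sec:tools}

\begin{definition}
For $\si>0$, let $\Omega_\si:=\{(t,x)\mid t\geq0,\ |x|\geq e^{\si t}\}$. For $a,b\in\R$, we write $g=O_\si(a,b)$ if, for all $\si'>\si$ and $\eps>0$, there exists $C$, such that
\[
|g(t,x)|\leq Ce^{at}|x|^{-b+\eps}\quad\text{on }\Omega_{\si'}.
\]
\end{definition}

The part of $\Omega_\si$ where $|x|$ is bounded is compact, so only large $|x|$ matter. In a product, the indices $a$ and $b$ add up. Since $e^{t}\leq|x|^{1/\si}$ on $\Omega_\si$, we have
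\begin{equation}\label{eq:shift}
g=O_\si(a,b)\quad\Longrightarrow\quad g=O_\si(a-c\si,\,b-c),\qquad c\geq0.
\end{equation}
For the same reason, if $g=O_\si(a',b)$ for all $a'>a$, then $g=O_\si(a,b)$.

\begin{lemma}\label{lem:interp}
Let $g=O_\si(a,b)$ and $\nabla^kg=O_\si(0,k)$ for all $k\geq0$. Then $\nabla^jg=O_\si(a,b+j)$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Let $\si<\si''<\si'$ and $(t,x)\in\Omega_{\si'}$. For large $|x|$, the set $\{t\}\times B_{|x|/2}(x)$ lies in $\Omega_{\si''}$. By \eqref{eq:LK},
\[
|x|^j|\nabla^jg(t,x)|\leq C\bigl(e^{at}|x|^{-b}\bigr)^{1-j/k}|x|^{\eps}.
\]
Since $e^{-at}|x|^{b}$ is bounded on $\Omega_{\si'}$ by a fixed power of $|x|$, it suffices to take $k$ large.
\end{proof}

\begin{definition}
\begin{enumerate}
\item Let $\HH_\beta$ be the space of scalar or vector functions on $\R^d\setminus\{0\}$ of the form
\begin{equation}\label{eq:H}
|x|^{-\beta}\sum_{l=0}^mc_l\Bigl(\frac x{|x|}\Bigr)(\log|x|)^l,
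\end{equation}
where $m\geq0$ and the coefficients $c_l$ are smooth on the unit sphere.
\item A \emph{term of order $\beta$} is a function $h(t,x)$ of the form \eqref{eq:H}, where $m$ is fixed and the coefficients $c_l(t,\cdot)$ are measurable in $t\geq0$.
\item The \emph{growth rate} $\ga(h)\in[-\infty,\infty]$ of a term is the infimum of all $\ga$, such that $\|c_l(t,\cdot)\|_{C^j}\leq C_je^{\ga t}$ for all $l$, $j$ and $t$.
\end{enumerate}
\end{definition}

If $h$ has order $\beta$ and $\ga(h)\leq\ga$, then $\nabla^jh=O_\si(\ga,\beta+j)$ for all $\si$ and $j$. Suppose that a finite sum of elements of the spaces $\HH_\beta$, $\beta<B$, is $O(|x|^{-B+\eps})$ at infinity for every $\eps>0$. Then the summand of each order vanishes. We call this the uniqueness of expansions.

\begin{lemma}\label{lem:static}
Let $\vs\in(0,1)$, $0<\eps<B$ and $B-\eps\notin\mathbb Z$. Let $g\in L^\infty(\R^d)$, and suppose that, for $|y|\geq1$,
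\[
g=\sum_\beta g_\beta+\rho,\qquad |\nabla^j\rho(y)|\leq C_0|y|^{-B-j+\eps},\quad j=0,1,2,
\]
where the sum is finite, $0<\beta<B$ and $g_\beta\in\HH_\beta$. Then, for $|x|\geq4$,
\[
(-\Delta)^\vs g=\sum_{\beta'}f_{\beta'}+\rho',\qquad |\rho'(x)|\leq C|x|^{-B-2\vs+\eps}.
\]
Here $f_{\beta'}\in\HH_{\beta'}$, $\beta'<B+2\vs$, and each $\beta'$ has the form $\beta+2\vs$ or $d+2\vs+n$ with an integer $n\geq0$. The degree in $\log|x|$ increases at most by one. The constant $C$ and each $C^j$-norm of the coefficients of $f_{\beta'}$ are bounded in terms of $C_0$, $\|g\|_\infty$ and finitely many $C^k$-norms of the coefficients of the $g_\beta$.

If all $g_\beta$ vanish, then the only summands are
\begin{equation}\label{eq:multipole}
f_{d+2\vs+n}(x)=-\frac1{n!}\int_{\R^d}(-y\cdot\nabla)^nJ_\vs(x)\,g(y)\,dy,\qquad 0\leq n<B-\eps-d.
\end{equation}
\end{lemma}

\begin{proof}
Write $J:=J_\vs$. Take a smooth $\chi$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and set $\chi_x(y):=\chi(|y|/|x|)$. Then $(-\Delta)^\vs g=I_1g-I_2g$, where
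\begin{align*}
I_1g(x)&:=\mathrm{p.v.}\!\int J(x-y)\bigl(g(x)-(1-\chi_x(y))g(y)\bigr)dy,\\
I_2g(x)&:=\int J(x-y)\chi_x(y)g(y)\,dy.
\end{align*}

1. The operator $I_1$ uses only the values of $g$ at $|y|\geq|x|/4\geq1$. It satisfies $I_1[g(c\,\cdot)]=c^{2\vs}(I_1g)(c\,\cdot)$ for $c>0$. Rescaling $x$ to the unit sphere, we get $I_1g_\beta\in\HH_{\beta+2\vs}$ and $|I_1\rho(x)|\leq C|x|^{-B-2\vs+\eps}$.

2. For $|y|\leq|x|/2$ and $m\geq0$, Taylor's formula gives
\[
J(x-y)=\sum_{n<m}\frac1{n!}(-y\cdot\nabla)^nJ(x)+J^{(m)}(x,y).
\]
The remainder is homogeneous of degree $-d-2\vs$ in $(x,y)$, and
\[
|\nabla_x^jJ^{(m)}(x,y)|\leq C|y|^m|x|^{-d-2\vs-m-j}.
\]
Let $g^0:=g-\sum_\beta g_\beta\mathbf 1_{|y|\geq1}$, so that $|g^0(y)|\leq C(1+|y|)^{-B+\eps}$. Let $m$ be the least non-negative integer with $m>B-\eps-d$. The moments of $g^0$ of orders $n<m$ are finite. Replacing $\chi_x$ by $1$ in the corresponding summands of $I_2g^0$ causes an error $O(|x|^{-B-2\vs+\eps})$, and the contribution of $J^{(m)}$ has the same bound. This gives the summands \eqref{eq:multipole}, with $g^0$ in place of $g$.

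3. For $I_2(g_\beta\mathbf 1_{|y|\geq1})$, take $m>B$. The integral $\int J^{(m)}(x,y)\chi_x(y)g_\beta(y)\,dy$ over $\R^d$ converges and, by scaling, belongs to $\HH_{\beta+2\vs}$. Its part over $|y|<1$ is $O(|x|^{-d-2\vs-m})$.

In polar coordinates, the $n$-th Taylor summand gives $n$-th derivatives of $J(x)$, multiplied by integrals
\[
\int_1^\infty\chi\Bigl(\frac\varrho{|x|}\Bigr)\varrho^{d+n-\beta-1}(\log\varrho)^l\,d\varrho=-\Psi(1)-\int_{1/4}^{1/2}\chi'(\eta)\Psi(\eta|x|)\,d\eta.
\]
Here $\Psi(\varrho)$ is an antiderivative of $\varrho^{d+n-\beta-1}(\log\varrho)^l$, which we choose as $\varrho^{d+n-\beta}$ times a polynomial in $\log\varrho$ of degree at most $l+1$. We thus obtain elements of $\HH_{d+2\vs+n}$ and $\HH_{\beta+2\vs}$.

Finally, we include in $\rho'$ all summands of order at least $B+2\vs$. All the estimates above are linear in the stated norms.
\end{proof}

\section{Convergence to zero}\label{sec:zero}

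\begin{definition}
Let $\si>0$ and $B\geq2s$. We say that $\PP(\si,B)$ holds if there exist terms $u_\beta$ of orders $\beta\in\E$, $\beta<B$, such that
\[
\ga(u_\beta)\leq\beta\si,\qquad \rho_B:=u-\sum_{\beta<B}u_\beta=O_\si(B\si,B).
\]
We say that $\PP(\si)$ holds if $\PP(\si,B)$ holds for all $B\geq2s$.
\end{definition}

By the uniqueness of expansions, the terms $u_\beta$ depend neither on $\si$ nor on $B$. By \eqref{eq:shift}, $\PP(\si,B)$ implies $\PP(\si',B')$ for $\si'\geq\si$ and $2s\leq B'\leq B$. If $\si>0$ and $\PP(\si')$ holds for all $\si'>\si$, then $\PP(\si)$ holds as well.

Substitute $\sum u_\beta$ into the Taylor series of $G$ at $0$, and denote by $w_\beta$ the sum of all the resulting monomials of total order $\beta$. This is a finite sum. Each monomial has at least two factors, and their orders do not exceed $\beta-\alpha$.

\begin{lemma}\label{lem:conseq}
Let $\PP(\si,B)$ hold. Then:
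\begin{enumerate}
\item $R_\delta(t)\leq\max\{C,e^{\si't}\}$ for all $\delta>0$ and $\si'>\si$, with $C=C(\delta,\si')$;
\item there exist terms $v_\beta$ of orders $\beta\in\E$, such that
\begin{equation}\label{eq:Lu}
Lu=\sum_{\beta<B+2s}v_\beta+O_\si(B\si,B+2s),\qquad \ga(v_\beta)\leq(\beta-2s)\si;
\end{equation}
\item $\ga(w_\beta)\leq\beta\si$ for $\beta<B+2s$, and
\begin{equation}\label{eq:Gu}
G(u)=\sum_{\beta<B+2s}w_\beta+O_\si\bigl((B+2s)\si,B+2s\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1) By \eqref{eq:shift}, $u=O_\si(2s\si,2s)$. Hence, for each $\si'>\si$, the function $u$ is bounded on $\Omega_{\si'}$ by a negative power of $|x|$. This implies the statement.

2) Let $(t,x)\in\Omega_{\si'}$, $\si'>\si$, with $|x|$ large. By the first part, applied with an exponent in $(\si,\si')$, we have $R_\delta(t)<|x|/3$. Lemma~\ref{lem:flat} with $r=|x|/3$ and $b=2/\si$ then shows that $\nabla^ku=O_\si(0,k)$ for all $k$. The same is true for each $u_\beta$, and so for $\rho_B$. By Lemma~\ref{lem:interp},
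\begin{equation}\label{eq:derrho}
\nabla^j\rho_B=O_\si(B\si,B+j).
\end{equation}
If $s_i=1$, then the $i$-th component of \eqref{eq:Lu} follows by differentiation and \eqref{eq:shift}.

Let $s_i<1$. Fix $\si'>\si$, and set $R:=e^{\si't}$ and $g(y):=u_i(t,Ry)$. By \eqref{A3}, \eqref{eq:derrho} and the bounds $\ga(u_\beta)\leq\beta\si$, the function $g$ satisfies the assumptions of Lemma~\ref{lem:static} uniformly in $t$, provided that $\eps$ is small. We have
\[
(-\Delta)^{s_i}u_i(t,x)=R^{-2s_i}\bigl((-\Delta)^{s_i}g\bigr)(x/R).
\]
Therefore, for $|x|\geq4R$, the left-hand side is a sum of terms of orders $\beta\in\E$ with growth rates at most $(\beta-2s_i)\si'$, and of a remainder bounded by $Ce^{B\si't}|x|^{-B-2s_i+\eps}$. By the uniqueness of expansions, these terms do not depend on $\si'$ or $\eps$. Letting $\si'\downarrow\si$ and using $s_i\geq s$ and \eqref{eq:shift}, we obtain \eqref{eq:Lu}.

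3) Let $U:=\sum_{\beta<B}u_\beta$. Then $U=O_\si(\alpha\si,\alpha)$, and $U$ is bounded on each $\Omega_{\si'}$, $\si'>\si$. Since $G'(0)=0$,
\[
|G(u)-G(U)|\leq C(|U|+|\rho_B|)|\rho_B|=O_\si\bigl((B+2s)\si,B+2s\bigr).
\]
Expand $G(U)$ by Taylor's formula with a remainder $O(|U|^p)$, where $p\alpha\geq B+2s$. A monomial of total order $\beta$ has growth rate at most $\beta\si$. By \eqref{eq:shift}, the monomials with $\beta\geq B+2s$ and the Taylor remainder may be included in the remainder of \eqref{eq:Gu}.
\end{proof}

\begin{proposition}\label{prop:raise}
If $\PP(\si,B)$ holds and $B\si\geq K$, then $\PP(\si)$ holds. In particular, $\PP(K/(2s))$ holds. Moreover, for all $\beta\in\E$,
\begin{equation}\label{eq:ode}
u_\beta(t)=\int_0^te^{(t-\tau)\La}\bigl(w_\beta-v_\beta\bigr)(\tau)\,d\tau.
\end{equation}
\end{proposition}

\begin{proof}
If $(t,x)\in\Omega_{\si'}$, then $[0,t]\times\{x\}\subset\Omega_{\si'}$. For $x$ outside the support of $u_0$,
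\[
u(t,x)=\int_0^te^{(t-\tau)\La}\bigl(G(u)-Lu\bigr)(\tau,x)\,d\tau.
\]
Insert \eqref{eq:Lu} and \eqref{eq:Gu}, and denote the right-hand side of \eqref{eq:ode} by $\tilde u_\beta$. Since $B\si>\|\La\|$, we get
\[
u-\sum_{\beta<B+2s}\tilde u_\beta=O_\si\bigl((B+2s)\si,B+2s\bigr).
\]
For $\beta<B$, we have $\tilde u_\beta=u_\beta$ by the uniqueness of expansions. For $\beta\geq B$, we have $\ga(\tilde u_\beta)\leq\max\{\|\La\|,\beta\si\}=\beta\si$. Hence $\PP(\si,B+2s)$ holds, and we may iterate.

Finally, Lemma~\ref{lem:small} with $t_0=0$ and $\ell=|x|/2$ gives $u=O_\si(K,2s)$ for each $\si>0$. For $\si=K/(2s)$, this is $\PP(\si,2s)$, with an empty sum.
\end{proof}

We can now define the number which appears in Theorem~\ref{thm:main}:
\[
\si_*:=\inf\{\si>0\mid\PP(\si)\text{ holds}\}\in[0,\infty).
\]
Then
\begin{equation}\label{eq:gamma}
\ga(u_\beta)\leq\beta\si_*,\qquad \beta\in\E,
\end{equation}
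and $\PP(\si_*)$ holds if $\si_*>0$. The main step is to show that one of the inequalities \eqref{eq:gamma} is an equality.

\begin{proposition}\label{prop:descent}
If $\si_*>0$, then $\ga(u_\beta)=\beta\si_*$ for some $\beta\in\E$.
\end{proposition}

\begin{proof}
Write $\si:=\si_*$, and suppose that $\ga(u_\beta)<\beta\si$ for all $\beta\in\E$. Fix $B>\alpha$ with $B\si>K+1$. Choose $0<\kappa<\min\{1,2s\si\}$, such that
\begin{equation}\label{eq:gain}
\ga(u_\beta)<\beta\si-\kappa,\qquad \beta<B.
\end{equation}
Let $U:=\sum_{\beta<B}u_\beta$ and $\rho:=u-U$. We will prove $\PP(\si-\eta,B)$ for a small $\eta>0$.

1. \emph{The remainder inherits the gain.} By \eqref{eq:ode},
\[
\partial_t\rho=\La\rho+G(u)-G(U)+\Bigl(G(U)-\sum_{\beta<B}w_\beta\Bigr)-\Bigl(Lu-\sum_{\beta<B}v_\beta\Bigr).
\]
By Taylor's formula, \eqref{eq:gain} and \eqref{eq:shift}, the first bracket is $O_\si(B\si-\kappa,B)$. By \eqref{eq:Lu} and \eqref{eq:shift}, the second one is $O_\si((B-2s)\si,B)$.

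Let $\si'>\si$. On $\Omega_{\si'}$, both $u$ and $U$ tend to $0$ uniformly as $|x|\to\infty$. Hence, for large $|x|$, we have there $|G(u)-G(U)|\leq|\rho|$, and also $\rho(0,x)=0$. Since $\|\La\|+1\leq K<B\si-\kappa$, Gronwall's lemma on $[0,t]\times\{x\}$ gives
\begin{equation}\label{eq:rhogain}
\rho=O_\si(B\si-\kappa,B).
\end{equation}
Together with \eqref{eq:gain}, this yields $u=O_\si(\alpha\si-\kappa,\alpha)$. Therefore,
\begin{equation}\label{eq:ugain}
|u|\leq C_{\si'}e^{-\kappa t}\quad\text{on }\Omega_{\si'},\qquad \si'>\si.
\end{equation}
Note that $\kappa$ does not depend on $\si'$.

2. \emph{The smallness extends inward.} Let $0<\eta<\si$ and $4B\eta\leq\kappa$, and consider the shell
\[
\Gamma:=\bigl\{(t,x)\bigm| e^{(\si-\eta)t}\leq|x|\leq e^{(\si+\eta)t}\bigr\}.
\]
For $(t,x)\in\Gamma$, set $t_0:=\frac{\si-\eta}{\si+\eta}\,t$. If $t$ is large, then $\{t_0\}\times B_{|x|/2}(x)\subset\Omega_{\si+\eta/2}$. By Lemma~\ref{lem:small} and \eqref{eq:ugain},
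\[
|u(t,x)|\leq Ce^{2K\eta t/\si}\bigl(e^{-\kappa t_0}+te^{-2s(\si-\eta)t}\bigr).
\]
Since $\kappa<2s\si$, we can fix $\eta$ so small that the right-hand side is at most $Ce^{-\kappa t/2}$. By \eqref{eq:gain}, $|U|\leq Ce^{(B\eta-\kappa)t}$ on $\Gamma$. Hence, on $\Gamma$,
\[
|\rho|\leq Ce^{-\kappa t/2}\leq Ce^{-2B\eta t}\leq Ce^{B(\si-\eta)t}|x|^{-B}.
\]

3. On $\Omega_{\si+\eta}$, we use \eqref{eq:rhogain} and $B\si-\kappa\leq B(\si-\eta)$. Together with the previous step, this gives $\rho=O_{\si-\eta}(B(\si-\eta),B)$. By \eqref{eq:gain}, we also have $\ga(u_\beta)\leq\beta(\si-\eta)$ for $\beta<B$. Thus $\PP(\si-\eta,B)$ holds. Since $B(\si-\eta)>K$, Proposition~\ref{prop:raise} gives $\PP(\si-\eta)$, which contradicts the definition of $\si_*$.
\end{proof}

\begin{proposition}\label{prop:mode}
Let $\si_*>0$, let $\beta$ be the least element of $\E$ with $\ga(u_\beta)=\beta\si_*$, and set $\nu:=\beta\si_*$. Then $\nu$ is the real part of an eigenvalue of $\La$; in particular, $\si_*\in\Sigma$. Let $\Pi$ be the spectral projection of $\La$ for the eigenvalues with real parts at least $\nu$, and
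\begin{equation}\label{eq:a}
a:=\int_0^\infty e^{-\tau\La}\,\Pi\,(w_\beta-v_\beta)(\tau)\,d\tau\in\HH_\beta.
\end{equation}
Then $a\neq0$ and $\ga(u_\beta-e^{t\La}a)<\nu$.
\end{proposition}

\begin{proof}
The term $w_\beta$ consists of products of terms of lower orders, so $\ga(w_\beta)<\nu$ by the minimality of $\beta$. By \eqref{eq:Lu}, $\ga(v_\beta)\leq\nu-2s\si_*$. Set $S:=w_\beta-v_\beta$. Choose $\nu'\in(\ga(S),\nu)$, such that no eigenvalue has its real part in $[\nu',\nu)$. Then \eqref{eq:a} converges and, by \eqref{eq:ode},
\[
u_\beta(t)-e^{t\La}a=\int_0^te^{(t-\tau)\La}(I-\Pi)S(\tau)\,d\tau-\int_t^\infty e^{(t-\tau)\La}\,\Pi S(\tau)\,d\tau.
\]
The right-hand side has growth rate at most $\nu'$. Hence $\ga(e^{t\La}a)=\nu$, and $a\neq0$. It remains to note that $\ga(e^{t\La}a)$ is the largest real part of an eigenvalue whose generalized eigenspace carries a non-zero component of $a$.
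\end{proof}

\section{Escape from zero}\label{sec:escape}

\begin{proposition}\label{prop:escape}
Let $\si_*>0$. Then there exists $\delta_0>0$, such that, for each $\si\in(\si_*/2,\si_*)$, we have $R_{\delta_0}(T)\geq e^{\si T}$ for all large $T$.
\end{proposition}

\begin{proof}
Let $\beta$, $\nu$, $\Pi$ and $a$ be as in Proposition~\ref{prop:mode}.

1. \emph{Choice of $\delta_0$.} Take $0<\nu_-<\nu_+<\nu$, such that no eigenvalue of $\La$ has its real part in $[\nu_-,\nu)$, and set $\nu_0:=(\nu_-+\nu_+)/2$. There are scalar products on the ranges of $\Pi$ and $I-\Pi$, for which
\[
\langle\La p,p\rangle_+\geq\nu_+|p|_+^2,\qquad \langle\La q,q\rangle_-\leq\nu_-|q|_-^2.
\]
Let $y'=\La y+G(y)+f$ and $|y|\leq\delta_0$. Set $p:=\Pi y$, $q:=y-p$ and $z:=|p|_+-|q|_-$. Then, for a.a.\ $t$,
\begin{equation}\label{eq:cone}
z'\geq(\nu_+-C\delta_0)|p|_+-(\nu_-+C\delta_0)|q|_--C|f|\geq\nu_0z-C|f|,
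\end{equation}
provided that $\delta_0$ is small. We also require that $\delta_0$ does not exceed the number $\delta$ from Lemma~\ref{lem:flat} for $b=2/\si_*$, $j=2$ and $\eps=\frac12$.

2. \emph{The dispersal is negligible.} Suppose that $R_{\delta_0}(T)<r:=e^{\si T}$ for some arbitrarily large $T$. Since $a\neq0$, there exists a unit vector $\theta$, such that $|a(\varrho\theta)|\geq c\varrho^{-\beta}$ for large $\varrho$, with $c>0$. Set $x:=4r\theta$. By Lemma~\ref{lem:flat}, $|\nabla^2u|\leq Cr^{-1}$ on $[0,T]\times B_{\sqrt r}(x)$. Splitting the integral which defines $(-\Delta)^{s_i}u_i$ at the distance $\sqrt r$ when $s_i<1$, we get
\[
|Lu(t,x)|\leq Cr^{-s},\qquad t\leq T.
\]
Thus \eqref{eq:cone} applies on $[0,T]$ to $y(t):=u(t,x)$, with $|f|\leq Cr^{-s}$.

3. \emph{The free mode dominates.} For $\eta\in(0,\frac12)$, set $t_0:=(1-\eta)\si_*^{-1}\log r<T$. Then $(t_0,x)\in\Omega_{\si_*/(1-\eta)}$. We use $\PP(\si_*,B)$, where $B$ is the element of $\E$ next to $\beta$.

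For $\beta'<\beta$, we have $\ga(u_{\beta'})<\beta'\si_*$; moreover, $\ga(u_\beta-e^{t\La}a)<\beta\si_*$. Hence these terms are $O(r^{-\kappa})$ at $(t_0,x)$, where $\kappa>0$ does not depend on $\eta$. The remainder $\rho_B$ is $O(r^{-B\eta+\eps})$ there, for each $\eps>0$. On the other hand, $e^{t_0\La}a(x)$ lies in the range of $\Pi$, and
\[
|e^{t_0\La}a(x)|\geq c\,(1+t_0)^{-N}e^{\nu t_0}r^{-\beta}=r^{-\beta\eta+o(1)}.
\]
Choose $\eta$ so small that
\[
\beta\eta<\min\Bigl\{\kappa,\ s,\ \nu_0\Bigl(\frac1\si-\frac1{\si_*}\Bigr)\Bigr\}.
\]
Since $B>\beta$, we obtain $z(t_0)\geq r^{-\beta\eta+o(1)}$. Then, by \eqref{eq:cone},
\[
z(T)\geq e^{\nu_0(T-t_0)}\bigl(z(t_0)-Cr^{-s}\bigr)\geq r^{\nu_0(1/\si-1/\si_*)-\beta\eta+o(1)}.
\]
The right-hand side tends to $\infty$ with $T$, which contradicts $|u(T,x)|\leq\delta_0$.
\end{proof}

We are now ready to prove the results stated in the Introduction.

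\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the first part of Lemma~\ref{lem:conseq}, $\limsup_{t\to\infty}t^{-1}\log R_\delta(t)\leq\si_*$ for each $\delta>0$. If $\si_*=0$, this gives \eqref{eq:limit}, since $R_\delta\geq1$. If $\si_*>0$, then $\si_*\in\Sigma$ by Proposition~\ref{prop:mode}. The lower estimate in \eqref{eq:limit} follows then from Proposition~\ref{prop:escape}, because $R_\delta\geq R_{\delta_0}$ for $\delta<\delta_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
We have $\si_*\leq\max\Sigma=\la/\alpha$. For each $\si>\si_*$, the property $\PP(\si,\alpha)$ and \eqref{A3} give $\|u(t)\|_{L^1}\leq C_{\si'}e^{d\si't}$, $\si'>\si$. Since $d\si_*<\la$, the integral $A$ converges absolutely. Next, $w_\alpha=0$ and, by \eqref{eq:multipole},
\begin{equation}\label{eq:valpha}
v_\alpha(t,x)=-J_s(x)\,D_*\int_{\R^d}u(t,y)\,dy.
\end{equation}
If $A\neq0$, then \eqref{eq:ode} yields $\Pi_\la u_\alpha=J_s\,e^{t\La}(A+o(1))$, $t\to\infty$. Hence $\ga(u_\alpha)\geq\la$, and $\si_*\geq\la/\alpha$ by \eqref{eq:gamma}.

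Conversely, let $\si_*=\la/\alpha$. In Proposition~\ref{prop:mode}, we have $\beta\si_*\leq\la$, so $\beta=\alpha$ and $\Pi=\Pi_\la$. Then $a=J_sA$, and $a\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
1) Consider the cone of bounded continuous functions $g$ which are odd under the $k$ reflections and satisfy $h_kg\geq0$. The heat semigroup preserves this cone, by the maximum principle in each wedge. By subordination, so does the semigroup generated by $-L$. The map $g\mapsto K'g+F(g)$ preserves it as well, for $|g|\leq M+1$ and a large $K'$. Hence, by Picard iteration, $u(t)$ belongs to the cone for all $t$.

Set $\beta_k:=d+2s+k$. Let $\beta\in\E$, $\beta\leq\beta_k$, and suppose that all terms $u_{\beta'}$ with $\beta'<\beta$ vanish. Then $w_\beta=0$. By Lemma~\ref{lem:static} with $B=\beta$, we have $v_\beta=0$ unless $\beta=d+2s+n$ for an integer $n\geq0$. In the latter case,
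\[
v_\beta(t,x)=-\frac{D_1}{n!}\int_{\R^d}(-y\cdot\nabla)^nJ_s(x)\,u(t,y)\,dy.
\]
Since $u(t)$ is odd, the polynomial in $y$ under the integral may be antisymmetrized over the reflection group. An antisymmetric polynomial is divisible by $h_k$, so $v_\beta=0$ if $n<k$. By \eqref{eq:ode} and induction, $u_\beta=0$ for all $\beta<\beta_k$.

Let $n=k$. The antisymmetrization of $(y\cdot\xi)^k$ in $y$ is symmetric in $(y,\xi)$, and hence it equals $c\,h_k(y)h_k(\xi)$. Here $c\neq0$, since the polynomials $(y\cdot\xi)^k$, $\xi\in\R^d$, span all homogeneous polynomials of degree $k$, including $h_k$. As $h_k$ is harmonic,
\[
h_k(\nabla)|x|^{-\alpha}=(-1)^k\alpha(\alpha+2)\cdots(\alpha+2k-2)\,h_k(x)|x|^{-\alpha-2k}.
\]
Therefore, for some $c'\neq0$,
\[
u_{\beta_k}(t,x)=c'\,\frac{h_k(x)}{|x|^{\alpha+2k}}\int_0^te^{\la(t-\tau)}\int_{\R^d}h_k(y)u(\tau,y)\,dy\,d\tau.
\]
The inner integral is non-negative, and it is positive for small $\tau$. Hence $\ga(u_{\beta_k})\geq\la$, and $\si_*\geq\la/\beta_k$ by \eqref{eq:gamma}. By Proposition~\ref{prop:mode}, $\si_*=\la/\beta$ for some $\beta$ with $u_\beta\neq0$. Then $\beta\geq\beta_k$, and so $\si_*=\la/\beta_k$.

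2) Write $u_\beta=(y_\beta,z_\beta)$. Here $\La=\operatorname{diag}(-1,1)$ and $\int y(t,x)\,dx=m_0e^{-t}$ with $m_0\neq0$. By \eqref{eq:ode} and \eqref{eq:valpha}, $y_\alpha=m_0te^{-t}J_s(x)$.

The forcing of $z_\beta$ in \eqref{eq:ode} consists of $\Delta z_{\beta-2}$ (if $\beta-2\in\E$), of cubic monomials in the lower terms of $z$, and of the monomials of order $\beta$ in $y^p$. By induction, $z_\beta=0$ for $\beta<p\alpha$, and
\[
z_{p\alpha}(t,x)=\bigl(m_0J_s(x)\bigr)^p\int_0^te^{t-\tau}\bigl(\tau e^{-\tau}\bigr)^p\,d\tau.
\]
This term has growth rate $1$, so $\si_*\geq1/(p\alpha)$ by \eqref{eq:gamma}. By Proposition~\ref{prop:mode}, $\si_*=1/\beta$ for some $\beta$ with $z_\beta\neq0$. Hence $\beta\geq p\alpha$, and $\si_*=1/(p\alpha)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Avery and A.~Scheel. Universal selection of pulled fronts. \emph{Commun. Amer. Math. Soc.} 2 (2022), 172--231.

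\bibitem{Bra} L.~Brandolese. Space-time decay of Navier--Stokes flows invariant under discrete rotation groups. \emph{Math. Ann.} 329 (2004), 685--706.

\bibitem{BK} L.~Brandolese and G.~Karch. Far field asymptotics of solutions to convection equation with anomalous diffusion. \emph{J. Evol. Equ.} 8 (2008), 307--326.

\bibitem{CR} X.~Cabr\'e and J.-M.~Roquejoffre. The influence of fractional diffusion in Fisher--KPP equations. \emph{Comm. Math. Phys.} 320 (2013), 679--722.

\bibitem{CY} A.-C.~Coulon and M.~Yangari. Exponential propagation for fractional reaction--diffusion cooperative systems with fast decaying initial conditions. \emph{J. Dynam. Differential Equations} 29 (2017), 799--815.

\bibitem{dCCL} D.~del-Castillo-Negrete, B.~A.~Carreras and V.~E.~Lynch. Front dynamics in reaction-diffusion systems with L\'evy flights: a fractional diffusion approach. \emph{Phys. Rev. Lett.} 91 (2003), 018302.

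\bibitem{DGGS} A.~Ducrot, T.~Giletti, J.-S.~Guo and M.~Shimojo. Asymptotic spreading speeds for a predator-prey system with two predators and one prey. \emph{Nonlinearity} 34 (2021), 669--704.

\bibitem{FHS} G.~Faye, M.~Holzer and A.~Scheel. Linear spreading speeds from nonlinear resonant interaction. \emph{Nonlinearity} 30 (2017), 2403--2442.

\bibitem{FY} P.~Felmer and M.~Yangari. Fast propagation for fractional KPP equations with slowly decaying initial conditions. \emph{SIAM J. Math. Anal.} 45 (2013), 662--678.

\bibitem{MM} S.~M\'el\'eard and S.~Mirrahimi. Singular limits for reaction-diffusion equations with fractional Laplacian and local or nonlocal nonlinearity. \emph{Comm. Partial Differential Equations} 40 (2015), 957--993.

\bibitem{NNG} Y.~Nec, A.~A.~Nepomnyashchy and A.~A.~Golovin. Oscillatory instability in super-diffusive reaction-diffusion systems: fractional amplitude and phase diffusion equations. \emph{Europhys. Lett.} 82 (2008), 58003.

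\bibitem{Nir} L.~Nirenberg. On elliptic partial differential equations. \emph{Ann. Scuola Norm. Sup. Pisa} 13 (1959), 115--162.

\bibitem{RT} J.-M.~Roquejoffre and A.~Tarfulea. Gradient estimates and symmetrization for Fisher--KPP front propagation with fractional diffusion. \emph{J. Math. Pures Appl.} 108 (2017), 399--424.

\bibitem{vS} W.~van Saarloos. Front propagation into unstable states. \emph{Phys. Rep.} 386 (2003), 29--222.

\end{thebibliography}

\end{document}
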